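\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\title{Linear integral equations and soliton hierarchies in arbitrary flow variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Closed equations are extracted from the direct linearisation of the AKP, BKP and CKP hierarchies for an arbitrary choice of flow variables. For any $a<b<c$ without a common factor, all the flows up to $x_c$ are equivalent, for formal solutions, to one polynomial system in $x_a,x_b,x_c$ with as many equations as unknowns. The $\tau$-function restricted to these three variables generically determines $\p_1^2\ln\tau$ and all its lower flows by rational formulae, unless $a,b,c$ are all odd in the AKP case. A scalar equation for $\ln\tau$ with a nonzero linear part exists in exactly seven cases: $(1,2,3)$, $(1,2,4)$, $(1,2,5)$ for AKP, and $(1,3,5)$, $(1,3,7)$ for each of BKP and CKP.
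\end{abstract}

\maketitle

\section{Introduction}

The Kadomtsev--Petviashvili (KP, or AKP) hierarchy and its relatives of types B and C are families of commuting flows in infinitely many variables $x_n$ \cite{Sat81,JM83}. The partial differential equations met in practice are obtained by keeping two or three of these variables and eliminating the rest.

The direct linearisation (DL) of Fokas and Ablowitz \cite{FA81,FA83} starts from a linear integral equation in which all the $x_n$ play the same role. Fu and Nijhoff \cite{FN18} used its infinite matrix form to treat the three hierarchies and their reductions in one framework. Takasaki \cite{Tak26} has since identified a closed part of their AKP system with the flows on the top cell of the Sato Grassmannian. The closed equations of \cite{FN18} nevertheless depend on preferred variables. They are written in $(x_1,x_2,x_j)$ for AKP and in $(x_1,x_3,x_j)$ for BKP and CKP. The first member of each family is given explicitly, and the others are described as multilinear equations for $\tau$, stated without proof to be equivalent to the bilinear hierarchy.

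Other choices of variables have been considered for AKP. Orlov and Winternitz \cite{OW97} describe systems of $b+c-2$ equations in $(x_1,x_b,x_c)$. Casati, Falqui, Magri and Pedroni \cite{CFMP97} take an arbitrary $x_a$ as the space variable, with infinitely many fields, and point out that a second projection can lead to equations in two space dimensions. Natanzon and Zabrodin \cite{NZ16} parametrise the formal solutions by infinitely many functions of $x_1$. Wang \cite{Wan06} proved that the higher flows in the two standard space variables are quasi-local, which allows nonlocal terms of a controlled kind.

In the present paper we remove the preferred variables for all three types. For a triple $a<b<c$ we obtain the following.
\begin{itemize}
\item[i)] The flows up to $x_c$ are equivalent to a finite polynomial system in $x_a,x_b,x_c$ if and only if $\gcd(a,b,c)=1$. The system is square, and we determine the least number of fields (Theorem \ref{T:System}).
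\item[ii)] We determine exactly when $u=\p_1^2\ln\tau$ and its lower flows are rational differential functions of $\ln\tau$ in these three variables (Theorem \ref{T:Rational}).
\item[iii)] We list all triples for which $\ln\tau$ satisfies an equation with a nonzero linear part (Theorem \ref{T:Scalar}). In particular, for AKP there is none in $(x_1,x_2,x_j)$ when $j\geq6$.
\end{itemize}
To our knowledge these statements are new. They concern differential polynomials and formal power series, and no convergence is claimed.

The method is to reduce the nonlinear questions to commutative algebra on the dispersion relation. Our symbols are a version of the symbolic method of \cite{GD75,Wan06}, and the use of a parametrised dispersion law to find obstructions goes back to Zakharov and Schulman \cite{ZS80}. Standard commutative algebra is taken from \cite{Eis95}.

The paper is organised as follows. Section \ref{S:DL} sets up the infinite matrix structure and its truncations. The (2+1)-dimensional systems are constructed in Section \ref{S:3D}, and their (1+1)-dimensional analogues in Section \ref{S:2D}. Section \ref{S:Tau} deals with the $\tau$-function alone.

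\section{Infinite matrices and truncated hierarchies}\label{S:DL}

\subsection{Infinite matrix form of the hierarchies}

Put $w=1$ in type A and $w=2$ in types B and C. The flows are indexed by $T=\{1+wj:j\geq0\}$. For spectral parameters $k,l$ we write
\[
 p_n=k^n-(-l)^n,\qquad \ve=k+l,\qquad s=k\ \ (\mathrm{A}),\qquad s=kl\ \ (\mathrm{B,C}).
\]
The kernel of the integral equation in \cite{FN18} is $\Omega(k,l)=1/(k+l)$ in types A and C, and $\Omega(k,l)=\frac12(k-l)/(k+l)$ in type B. The measure is antisymmetric in type B and symmetric in type C, and so is the infinite matrix $(U_{ij})$.

Suppose that the measure has masses $\mu_\nu$ at finitely many points $(\kappa_\nu,\lambda_\nu)$. Let $\bA$ be diagonal with entries $\mu_\nu\exp\sum_np_n(\kappa_\nu,\lambda_\nu)x_n$, and let $M_{\nu\nu'}=\Omega(\kappa_{\nu'},\lambda_\nu)$. The integral equation gives
\begin{equation}\label{Sol}
 U_{ij}=\sum_{\nu,\nu'}\kappa_\nu^i\big[(1+\bA\bM)^{-1}\bA\big]_{\nu\nu'}\lambda_{\nu'}^j,\qquad F=\ln\det(1+\bA\bM).
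\end{equation}
Here $F=\ln\tau$ in types A and C, and $F=2\ln\tau$ in type B. Write the polynomial $p_n\Omega$ as $\sum g^n_{qr}k^ql^r$. The infinite matrix form of the hierarchies \cite[Section 3]{FN18} is
\begin{equation}\label{Dyn}
 \p_nU_{ij}=U_{i+n,j}-(-1)^nU_{i,j+n}-\sum_{q,r}g^n_{qr}U_{ir}U_{qj},\qquad \p_nF=\sum_{q,r}g^n_{qr}U_{qr}.
\end{equation}

Let $\cU$ be the polynomial algebra over $\C$ in $F$ and the independent entries $U_{ij}$, $i,j\geq0$, with the derivations \eqref{Dyn}. We give $F$ weight $0$, and $U_{ij}$ weight $i+j+1$ in types A and C and $i+j$ in type B. Then $\p_n$ has weight $n$. Subscripts on $F$ denote derivatives, and $u=F_{11}$.

\subsection{Solitons and symbols}

An $N$-soliton measure has parameters $(k_i,l_i)$ and amplitudes $\alpha_i$, $1\leq i\leq N$. In type A it has mass $\alpha_i/\Omega(k_i,l_i)$ at $(k_i,l_i)$. In types B and C we average this under $k_i\leftrightarrow l_i$. For $f\in\cU$, the \emph{symbol} $\sigma_N(f)$ is the coefficient of $\alpha_1\cdots\alpha_N$ in the value of $f$ at $x=0$. The \emph{linear part} of $f$ is $\hat f=\sigma_1(f)$. Differentiation $\p_n$ multiplies $\sigma_N$ by $\sum_ip_n(k_i,l_i)$.

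We have $\hat F=1$, and $\hat U_{ij}=k^il^j/\Omega(k,l)$, symmetrised in types B and C. These linear parts form a basis of
\[
 R=\C\oplus\ve\,\C[\ve,s].
\]
We shall need $\Phi=\sigma_2(F)$, and use primes for the second soliton. The term $-\frac12\mathrm{Tr}(\bA\bM)^2$ in \eqref{Sol} gives
\begin{equation}\label{Phi}
 \Phi=-\frac{\ve\ve'}{(k+l')(l+k')}\quad(\mathrm A),\qquad
 \Phi=-\frac{\ve\ve'\,(s+s'+\frac12\vartheta\,\ve\ve')}{(s+\ve k'+k'^2)(s+\ve l'+l'^2)}\quad(\mathrm{B,C}),
\end{equation}
where $\vartheta=0$ in type B and $\vartheta=1$ in type C.

\begin{lemma}\label{L:Coord}
Let the family $\{y_\nu\}$ consist of $F$ and homogeneous polynomials in the $U_{ij}$ of positive weight, and suppose that the $\hat y_\nu$ form a basis of $R$. Then the $y_\nu$ generate $\cU$ freely. If the lowest part of $f\neq0$ has degree $N$ in the $y_\nu$, then $\sigma_N(f)$ is the polarisation of that part, a nonzero element of $R^{\otimes N}$.
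\end{lemma}

\begin{proof}
In each weight, the $y_\nu$ differ from a basis of the span of the $U_{ij}$ by products of entries of lower weight. The first claim follows by induction. The second follows from $y_\nu=\sum_i\alpha_i\hat y_\nu(k_i,l_i)+O(\alpha^2)$.
\end{proof}

An identity therefore holds in $\cU$ as soon as it holds on all solitons. In particular the $\p_n$ commute, and the formal solutions of \eqref{Dyn} correspond, through their Taylor coefficients, to the homomorphisms $\cU\to\C$.

Up to an additive constant in $F$, each formal solution agrees with a soliton solution of the integral equation to any prescribed weight. Indeed, given finitely many $y_\nu$ of positive weight, take equally many solitons with $\det\hat y_\nu(k_i,l_i)\neq0$. The values of the $y_\nu$ then fill a neighbourhood of $0$ as the amplitudes vary, and rescaling the spectral parameters gives all values.

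\subsection{Truncation}

Fix $c=1+wm$ with $m\geq1$. Let $\cA_c\subset\cU$ be the algebra generated by $F$ and its derivatives with respect to the $x_n$, $n\leq c$. The \emph{hierarchy truncated at $c$} is the set of all polynomial relations among these derivatives. Its formal solutions correspond to the homomorphisms $\cA_c\to\C$.

We have
\begin{equation}\label{pn}
 p_{1+wj}=\pm(1+wj)\,\ve s^j+\sum_{i=1}^j\gamma_{ij}\,\ve^{1+wi}s^{j-i},\qquad\gamma_{ij}\in\C.
\end{equation}
By induction on $j$ it follows that
\[
 R_c:=\C[p_n:n\leq c]=\C[\ve,\ve s,\dots,\ve s^m]=\mathrm{span}\{\ve^is^j:j\leq mi\}.
\]
This is the coordinate ring of the cone over the rational normal curve of degree $m$. It consists of the polynomials in $\ve,s$ with $v\geq0$, where $v$ is the monomial valuation $v(\ve^is^j)=mi-j$.

\begin{lemma}\label{L:Trunc}
Any family in $\cA_c$ of the kind in Lemma \ref{L:Coord}, whose linear parts form a basis of $R_c$, generates $\cA_c$ freely. Hence every formal solution of the truncated hierarchy extends to a formal solution of \eqref{Dyn}.
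\end{lemma}

\begin{proof}
Extend $v$ to $\C(k,l)$. Then $v(k)=v(l)=v(k-l)=-1/w$. Let $v_i$ be this valuation in $(k_i,l_i)$, taken to be trivial on the other parameters.

For $N\geq2$ the symbol $\sigma_N(F)$ comes from $\mathrm{Tr}(\bA\bM)^N$. In each of its terms the $i$th soliton occurs through its mass, and through two kernels which link it to other solitons. All three factors have $v_i\geq0$. Moreover $v(p_n)\geq0$ for $n\leq c$, and the symbols of a product are sums of products of symbols. Hence $v_i(\sigma_N(f))\geq0$ for all $f\in\cA_c$ and all $i,N$.

Complete the given family to generators of $\cU$. Write $f\in\cA_c$ in these generators and subtract the monomials which involve only the given family. Suppose that the remainder, which lies in $\cA_c$, is nonzero. By Lemma \ref{L:Coord} its lowest symbol lies in $R^{\otimes N}$ but not in $R_c^{\otimes N}$. This contradicts the bound on the $v_i$.
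\end{proof}

\subsection{Variation of the measure}\label{S:Var}

Add one more soliton, with large parameters $(k,l)$, and differentiate with respect to its amplitude at zero. Write $\Omega(k,\lambda)=\sum_j\omega_j(k)\lambda^j$ and $\Omega(\kappa,l)=\sum_i\tilde\omega_i(l)\kappa^i$. Bordering the matrices in \eqref{Sol}, we obtain at $x=0$
\[
 \delta U_{ij}=\frac{\big(k^i-\sum_qU_{iq}\omega_q(k)\big)\big(l^j-\sum_q\tilde\omega_q(l)U_{qj}\big)}{\Omega(k,l)},\qquad
 \delta F=1-\frac{\sum_{i,j}\tilde\omega_i(l)U_{ij}\omega_j(k)}{\Omega(k,l)},
\]
symmetrised in $k,l$ in types B and C. This is the DL form of the squared eigenfunction symmetry, cf.\ \cite{OW97}.

We regard $\delta$ as a derivation of $\Frac\cU$ with values in $(\Frac\cU)(z)((k^{-1}))$, where $z=l/k$. The new amplitude carries a plane wave factor, so that
\[
 \delta\,\p_n=(\p_n+p_n)\,\delta .
\]
Let $f$ be a derivative of $F$ of weight $e$. Then $\delta f=\hat f+\sum_{n\geq1}d_n$, where $d_n$ has weight $n$ in $\cU$ and degree $e-n$ in $(k,l)$. The linear parts of the $d_n$ are the terms of the expansion of $\sigma_2(f)$ in powers of $(k',l')$.

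Write $\delta F=\exp(\beta_1+\beta_2+\cdots)$, with $\beta_n$ of weight $n$. By \eqref{Dyn}, in types A and C we have $F_1=U_{00}$ and $u=U_{10}+U_{01}-U_{00}^2$, and in type A also $F_2=U_{10}-U_{01}$. In type B we have $F_1=U_{10}$ and $u=U_{20}-\frac12U_{10}^2$. Substitution gives
\begin{equation}\label{beta}
 \beta_1=-\frac{\ve F_1}{kl},\qquad \beta_2=\frac{\gamma\,\ve^2u}{k^2l^2}+\frac{\ve(k-l)F_2}{2k^2l^2}.
\end{equation}
Here $\gamma=\frac12$ in types A and C, $\gamma=1$ in type B, and the last term occurs only in type A.

\begin{lemma}\label{L:Gauge}
The algebra $\cU'$ generated by the derivatives of $F$ of order at least two is a polynomial algebra, whose generators have as linear parts a basis of $\ve^2\C[\ve,s]$. The elements $F$ and $F_n$, $n\in T$, generate $\cU$ freely over $\cU'$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:Coord} we can take as generators of $\cU$ the elements $F$, $F_n$ and suitable derivatives $y$ of order at least two.

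Let $f$ be a differential polynomial in $F$ which vanishes in $\cU$. Put $l=\ve-k$ and expand the identity $\delta f=0$ in $\ve$. We have $p_n=nk^{n-1}\ve+O(\ve^2)$, and $\delta F=1+O(\ve)$, where the coefficient of $\ve$ contains only negative powers of $k$. The term of order $\ve^0$ is $\p f/\p F$. The part of the next term with nonnegative powers of $k$ is $\sum_nnk^{n-1}\p f/\p F_n$. So these partial derivatives vanish in $\cU$ too.

Apply this to the expression of any derivative of order at least two in terms of the generators. It shows that the expression involves only the $y$.
\end{proof}

\section{(2+1)-dimensional systems}\label{S:3D}

\subsection{The dispersion relation}

Let $S\subset T$ be finite with largest element $c=1+wm>1$. The ring $\C[X_S]=\C[X_n:n\in S]$, with $X_n$ of weight $n$, acts on $R_c$ through $X_n\mapsto p_n$. Its image is denoted by $R_S$.

For a triple $S=\{a<b<c\}$, any two of $p_a,p_b,p_c$ have nonzero Jacobian. Hence $R_S=\C[X_S]/(P)$ for an irreducible weighted homogeneous polynomial $P$, the \emph{dispersion relation}. Each $P_n=\p P/\p X_n$ satisfies $P_n(p)\neq0$. We call the triple \emph{admissible} if $\gcd S=1$ and, in type A, some element of $S$ is even.

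\begin{lemma}\label{L:Ring}
\emph{(a)} $R_c$ is Cohen--Macaulay of dimension two. It is finite over $R_S$ if and only if $\gcd S=1$.

\emph{(b)} If $S$ is an admissible triple, then $\Frac R_S=\C(\ve,s)$ and $P$ has weight $abm$.
\end{lemma}

In types B and C, the equality of fields is a special case of a theorem of Dvornicich and Zannier \cite{DZ03} on Newton sums. The proof below covers all three types.

\begin{proof}
(a) The ring $R_c$ is free over $\C[\ve,\ve s^m]$ with basis $1,\ve s,\dots,\ve s^{m-1}$. So it is Cohen--Macaulay, and with $t=e^{-h}$ its Hilbert series is
\begin{equation}\label{Hilb}
 \frac{1+\sum_{j=1}^{m-1}t^{1+wj}}{(1-t)(1-t^c)}=\frac{m}{ch^2}+\frac{c+1}{2ch}+O(1).
\end{equation}
Finiteness means that the $p_n$, $n\in S$, have no common zero in $\Spec R_c$ except the vertex. The locus $\ve=0$ is a line, on which $p_n=0$ for $n<c$ and $p_c$ is a coordinate. Where $\ve\neq0$, a common zero means that $-l/k$ is a root of unity, different from $1$, whose order divides $\gcd S$. This proves (a).

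(b) Put $\eta=(k+l)/(k-l)$ and $\lambda=(k-l)/2$. Then
\[
 p_n=2n\lambda^n\eta\Big(1+\tfrac16(n-1)(n-2)\eta^2+\cdots\Big).
\]
Some Laurent monomial in $p_a,p_b,p_c$ has weight one. Hence $[\C(k,l):\Frac R_S]=[\C(\eta):L]$, where $L$ is the subfield of elements of weight zero. This field contains
\[
 \varphi_0=p_a^{b-c}p_b^{c-a}p_c^{a-b},\qquad \varphi_1=p_a^b/p_b^a,\qquad\varphi_2=p_a^c/p_c^a .
\]
At $\eta=0$ the function $\varphi_0$ is finite and nonzero, and $\varphi_1$ vanishes. At any other point of the projective line the $p_n$ have at most simple zeros, and they do not all vanish. If none vanishes there, then $\varphi_1\neq0$. If one or two vanish, then $\varphi_0$ has a zero or a pole. So $\eta=0$ is the only point over its place of $L$, and $[\C(\eta):L]$ is its ramification index.

The coefficient of $\eta^2$ in $\ln\varphi_0$ is $-\frac16(a-b)(b-c)(c-a)\neq0$, so the index is at most two. It also divides $b-a$ and $c-a$, the orders of $\varphi_1$ and $\varphi_2$. It is therefore one unless $a,b,c$ are all odd. In that case $\Frac R_S$ lies in the field of symmetric functions, which has index two, and must equal it.

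Finally, the Hilbert series of $R_S$ and $R_c$ now have the same leading term, which gives the weight of $P$.
\end{proof}

\subsection{Closed systems}

The next lemma passes from linear relations to nonlinear ones.

\begin{lemma}\label{L:Lift}
Let $\cB$ be a polynomial algebra on homogeneous generators of positive weight, possibly with $F$ adjoined. Let $\p_n$, $n\in S$, be commuting derivations of weight $n$, whose values on the generators do not involve $F$. Suppose that the $\C[X_S]$-module $M$ of linear parts has a homogeneous presentation with $r$ generators and $r'$ relations.

Then lifts of the $r$ generators generate $\cB$ as a differential algebra. Each of the $r'$ relations is the linear part of a homogeneous differential equation for these lifts, and any such $r'$ equations generate the differential ideal of all relations.
\end{lemma}

\begin{proof}
Choose derivatives $y$ of the lifts whose linear parts form a basis of $M$. They generate $\cB$ freely, as in Lemma \ref{L:Coord}. A linear relation, applied to the lifts, gives an element of $\cB$ without linear part. This element is a polynomial in those $y$ which have lower positive weight, and that is the required equation.

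The linear parts of the derivatives of the $r'$ equations span all relations of $M$. By induction on the weight, every derivative of a lift is thus congruent, modulo these equations, to a polynomial in the $y$. Since the $y$ are independent, there are no other relations.
\end{proof}

\begin{theorem}\label{T:System}
Let $S=\{a<b<c\}\subset T$ with $\gcd S=1$, and put $r=\dim R_c/(p_a,p_b,p_c)$. There are $r$ fields, namely $F$ and $r-1$ of its derivatives, and a system of $r$ polynomial differential equations for them in $x_a,x_b,x_c$, with the following properties.
\begin{itemize}
\item[(a)] Restriction to $x_a,x_b,x_c$ is a bijection from the formal solutions of the hierarchy truncated at $c$ onto the formal solutions of the system.
\item[(b)] Each flow $x_n$, $n\leq c$, is a polynomial evolution equation for the fields, involving only derivatives in $x_a,x_b,x_c$.
\item[(c)] Fewer than $r$ fields cannot generate $\cA_c$ under $\p_a,\p_b,\p_c$.
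\end{itemize}
For a coprime pair $S=\{a<c\}$ the same holds with $am$ fields and no equations. If $\gcd S>1$, or if the hierarchy is truncated at some $c'>c$, then no finite set of fields generates it under the $\p_n$, $n\in S$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:Trunc} we can apply Lemma \ref{L:Lift} to $\cB=\cA_c$ and $M=R_c$. By Lemma \ref{L:Ring}(a) this module is finite and has depth two. For a triple, the Auslander--Buchsbaum formula gives a minimal resolution
\[
 0\to\C[X_S]^{r}\to\C[X_S]^r\to R_c\to0 .
\]
The two ranks agree because $R_c$ is a torsion module. The generators can be taken to be monomials in the $p_n$, and the fields are the corresponding derivatives of $F$.

Thus $\cA_c$ is presented by $r$ fields and $r$ equations. The formal solutions of this system are the homomorphisms $\cA_c\to\C$, which proves (a). Part (b) holds because $\p_n\cA_c\subset\cA_c$. The linear parts of any generating set of fields generate $R_c$ as a module, which gives (c).

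For a pair the module is free, and its rank is $am$ by \eqref{Hilb}. If $\gcd S>1$, the module $R_c$ is not finite. Nor is $R_{c'}$ for $c'>c$, because all $p_n$, $n\in S$, vanish on the line $\ve=0$ in $\Spec R_{c'}$.
\end{proof}

In particular, the general formal solution of the first $c$ AKP flows is parametrised by exactly $a(c-1)$ arbitrary functions of $x_a$ and $x_c$, for any $a<c$ prime to $c$.

When $a=1$, the algebra $R_c/(p_1,p_c)$ has basis $1,\ve s,\dots,\ve s^{m-1}$, and products of its elements of positive weight vanish. Hence $r=m-1$, and the fields are $F$ and the $F_n$ with $1<n<c$, $n\neq b$. For AKP this gives $c-2$ fields, whatever the value of $b$. For $m=2$ we recover the scalar AKP, BKP and CKP equations of \cite{FN18}.

The systems also inherit a linear problem. The wave function $\phi$ of \cite{FN18} satisfies $\p_n\phi=L_n\phi$, where $L_n$ is monic of order $n$ in $\p_1$ and its coefficients are polynomials in the $U_{ij}$ of weight at most $n$. For $n\leq c$ these lie in $\cA_c$, since $R$ and $R_c$ agree in weights up to $c$. The equation for $n=a$ expresses all $\p_1^i\phi$ through the $x_a$-derivatives of $\Psi=(\phi,\p_1\phi,\dots,\p_1^{a-1}\phi)^{\mathrm T}$. Hence
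\[
 \p_b\Psi=\mathbf B(\p_a)\Psi,\qquad\p_c\Psi=\mathbf C(\p_a)\Psi,
\]
where $\mathbf B$ and $\mathbf C$ are $a\times a$ matrix differential operators whose coefficients are differential polynomials in the fields.

\subsection{The AKP hierarchy in $x_2,x_3,x_4$}

This is the first triple without $x_1$. We start from the bilinear equations \cite{JM83} with Hirota polynomials
\[
 D_1^4+3D_2^2-4D_1D_3,\qquad D_1^3D_2+2D_2D_3-3D_1D_4,\qquad D_1^6+4D_1^3D_3-32D_3^2-9D_1^2D_2^2+36D_2D_4 .
\]
The fields are $F$, $G=F_1$, $u=F_{11}$ and $H=F_{111}$, and subscripts on them again denote derivatives. The first bilinear equation completes the $x_1$-flow:
\[
 \p_1(F,G,u,H)=(G,\,u,\,H,\,4G_3-3F_{22}-6u^2).
\]
Eliminating $\p_1$ from the other two, and then applying $\p_1$ twice to the first of the results, we find
\begin{subequations}\label{234}
\begin{align}
 &H_2+2F_{23}-3G_4+6uG_2=0,\\
 &2H_3-3u_{22}-8F_{33}+9F_{24}-3H^2-9G_2^2-12u^3-18uF_{22}+24uG_3=0,\\
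 &2G_{23}-F_{222}-u_4-2uu_2+2HG_2=0,\\
 &2u_{23}-G_{222}-H_4-2uH_2+2G_2(4G_3-3F_{22}-6u^2)=0.
\end{align}
\end{subequations}
The linear parts form a $4\times4$ matrix over $\C[X_2,X_3,X_4]$. Its determinant equals $\pm24X_3^2X_4^3$ at $X_2=0$, so it is nonzero and has weight $18=abm$. The cokernel is therefore Cohen--Macaulay with the same multiplicity as $R_4$. It maps onto $R_4$, and so equals it. By Lemma \ref{L:Lift}, the system \eqref{234} is equivalent to the first four AKP flows.

\section{(1+1)-dimensional systems}\label{S:2D}

For $N\in T$, $N>1$, the $N$-reduction of \cite{FN18} imposes $\p_NU_{ij}=0$. This includes the Korteweg--de Vries, Boussinesq, Sawada--Kotera and Kaup--Kupershmidt hierarchies. We regard the reduced hierarchy as a system for the derivatives of $F$ of order at least two. No truncation is needed here.

\begin{proposition}
If $\gcd(a,b,N)=1$, the whole $N$-reduced hierarchy is equivalent, in the sense of Theorem \ref{T:System}, to a square polynomial system in $x_a,x_b$. If $\gcd(a,N)=1$, it is equivalent to a family of polynomial evolution equations for $a(N-1)/w$ unconstrained functions of $x_a$.
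\end{proposition}

In type A, reduced hierarchies with a single space variable $x_a$ were constructed in \cite{CFMP97}.

\begin{proof}
Let $y$ run over the generators of positive weight in the proof of Lemma \ref{L:Gauge}. The elements $\p_Ny\in\cU'$ have independent linear parts, which span $\ve p_N\C[\ve,s]$. They are therefore part of a free generating set of $\cU'$. The ideal they generate is stable under each $\p_n$, because $\p_n\p_Ny=\p_N(\p_ny)$ and $\p_ny\in\cU'$.

The quotient is thus a polynomial algebra, whose module of linear parts is $\C[\ve,s]/(p_N/\ve)$ up to a shift of weight. This module has depth one. It is finite over $\C[X_S]$ when $\gcd(S\cup\{N\})=1$, by the argument of Lemma \ref{L:Ring}(a), since $p_N/\ve$ restricts to a nonzero multiple of a power of $s$ on $\ve=0$. Hence it has a square presentation for $S=\{a,b\}$, and is free for $S=\{a\}$. In the latter case its Hilbert series $(1-t^{N-1})/((1-t)(1-t^w))$ gives the rank $a(N-1)/w$. Lemma \ref{L:Lift} completes the proof.
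\end{proof}

\section{The $\tau$-function in three flow variables}\label{S:Tau}

We now discard the auxiliary fields and keep only $F$. Throughout this section $S=\{a<b<c\}$, and an $S$-derivative is a derivative of any order in $x_a,x_b,x_c$.

\subsection{Recovery of the lower flows}

Let $K_F$ and $K_u$ be the subfields of $\Frac\cU$ generated by the $S$-derivatives of $F$ and of $u$, respectively.

\begin{theorem}\label{T:Rational}
If $S$ is admissible, then $u\in K_F$, and $\p_nu\in K_u$ for every $n\in T$ with $n\leq c$. If $S$ is not admissible, then $K_F$ does not contain all of these elements.
\end{theorem}

For admissible $S$, clearing denominators gives a nonzero polynomial $\Theta$ in the $S$-derivatives of $F$ with the following property. For every formal solution with $\Theta\neq0$ at the origin, the series $\tau(x_a,x_b,x_c)$ determines $u$ as a series in all the $x_n$, $n\leq c$.

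The idea of the proof is that $\delta F$ is a high-frequency solution of the linearised equations. The coefficients of those equations lie in $K_F$, and the first corrections to the plane wave can be read off from them. The following lemma supplies the equations.

\begin{lemma}\label{L:Lin}
Let $S$ be admissible. Let $f_1,\dots,f_q\in\cA_c$ be derivatives of $F$, and let $K$ be the field generated by their $S$-derivatives. Suppose that $\sum_iQ_i(p)\hat f_i=0$ is a homogeneous relation with $Q_i\in\C[X_S]$.

Then there are a homogeneous $Q\in K[X_S]$ with $Q(p)\neq0$, and differential operators $E_i$ in $\p_a,\p_b,\p_c$ with coefficients in $K$, such that $E_i$ has top-weight part $QQ_i$ and
\[
 \sum_iE_i(\p+p)\,\delta f_i=0 .
\]
\end{lemma}

\begin{proof}
Consider all relations $\sum E_i\,\mathrm df_i=0$ in the module of K\"ahler differentials of $K$ over $\C$. Each gives $\sum E_i(\p+p)\delta f_i=0$. Their top-weight parts form a graded submodule $J\subset K[X_S]^q$, in which the $i$th summand is shifted by the weight of $f_i$. Taking leading terms in $k$ shows that $J$ lies in the module $J'$ of all relations among the $\hat f_i$.

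The dimension of $K[X_S]^q/J$ in weights up to $n$ is the transcendence degree of the $S$-derivatives of the $f_i$ of weight at most $n$. By Lemma \ref{L:Trunc} this is at most $\dim(R_c)_{\leq n}$. The corresponding dimension for $J'$ is $\dim(R_c)_{\leq n}-O(n)$, because $R_c$ has rank one over $R_S$ by Lemma \ref{L:Ring}(b).

Hence $J'/J$ has Krull dimension at most one. It is therefore annihilated by a homogeneous $Q$ not divisible by $P$, and $(QQ_i)_i\in J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Rational}]
Suppose first that $S$ is not admissible. If $d=\gcd S>1$, multiply the elements of weight $e$ by $\zeta^e$, where $\zeta$ is a primitive $d$th root of unity. This fixes $K_F$ but moves $u$ or $\p_1u$. If $S$ is odd in type A, the transposition $U_{ij}\mapsto U_{ji}$ fixes $K_F$ and changes the sign of $\p_2u$.

Now let $S$ be admissible. For any derivative $f$ of $F$ we have $\delta f=\hat f\exp(\beta_1+O(k^{-2}))$. If $E$ has top-weight part $E^0$ of weight $W$, it follows that
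\begin{equation}\label{WKB}
 \frac{E(\p+p)\,\delta f}{\delta f}=E(p)+\frac{\p E^0}{\p X_a}(p)\,\p_a\beta_1+O(k^{W-a-2}).
\end{equation}
Indeed, every term other than $E(p)$ contains an $S$-derivative of the exponent, and a derivative of weight $j$ of its term of weight $n$ lowers the degree by $j+n$.

\emph{Step 1.} Let $f$ be $F$ or $u$. Apply Lemma \ref{L:Lin} to the relation $P(p)\hat f=0$. We get an operator $E$ over $K_f$ with $E^0=QP$, for which \eqref{WKB} vanishes. Since $Q(p)P_a(p)\neq0$, the coefficient of $k^{W-a-1}$ and \eqref{beta} show that $F_{1a}\in K_f$.

\emph{Step 2.} We show that $u\in K_F$ and $\p_1u\in K_u$. This is trivial for $a=1$, so let $a\geq2$. By Lemma \ref{L:Ring}(b) there is a homogeneous relation $Q_1(p)\hat f+Q_2(p)\ve p_a=0$ with $Q_1(p)Q_2(p)\neq0$. Apply Lemma \ref{L:Lin} to $f$ and $F_{1a}$.

The ratio $\delta F_{1a}/\delta f$ is then minus the quotient of two series of the form \eqref{WKB}, each with a nonzero leading term. By Step 1, the coefficients of both series lie in $K_f(z)$ up to relative order $k^{-a-1}$. The same is true of the ratio, and $a+1\geq3$. On the other hand, direct calculation gives
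\begin{align*}
 \frac{\delta F_{1a}}{\delta F}&=\ve p_a\Big(1+\frac{\p_1\beta_1}{\ve}+O(k^{-3})\Big),\\
 \frac{\delta F_{1a}}{\delta u}&=\frac{p_a}{\ve}\Big(1-\frac{\p_1\beta_1}{\ve}-\frac{\p_1\beta_2}{\ve}-\frac{\p_1^2\beta_1}{\ve^2}+\frac{\p_a\beta_1}{p_a}+O(k^{-4})\Big).
\end{align*}
As $\p_1\beta_1/\ve=-u/(kl)$, the first line gives $u\in K_F$. In the second line, the term with $\p_a\beta_1$ is covered by Step 1. By \eqref{beta}, the other terms of order $k^{-3}$ are
\[
 \Big(\frac1{\ve kl}-\frac{\gamma\ve}{k^2l^2}\Big)\p_1u-\frac{k-l}{2k^2l^2}F_{12},
\]
with the last term present only in type A. The residue at $\ve=0$ gives $\p_1u\in K_u$.

\emph{Step 3.} The field $K_u$ is now stable under $\p_1$. It therefore contains the analogous field for the triple $\{1,j,c\}$, where $j\in\{a,b\}$, $j>1$, is chosen to make this triple admissible. So we may assume that $a=1$.

Put $\xi=s'$ in type A and $\xi=-s'$ in types B and C. Then $p_n'=n\xi^{(n-1)/w}\ve'+O(\ve'^2)$, and \eqref{Phi} gives
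\begin{equation}\label{Z}
 P(p+p')\,\Phi=\ve\ve'^2Z(\xi)+O(\ve'^3),\qquad
 Z(\xi)=(\xi-kl)^{w-1}\,\frac{\sum_{n\in S}nP_n(p)\,\xi^{(n-1)/w}}{(\xi-\xi_1)(\xi-\xi_2)},
\end{equation}
where $\xi_1=k^w$ and $\xi_2=(-l)^w$. Differentiating $P(p)=0$ in $k$ and in $l$ shows that the numerator vanishes at $\xi_1$ and $\xi_2$. So $Z$ is a polynomial of degree $m+w-3$.

None of its coefficients is zero. To see this, note that the numerator is a trinomial of degree $m$ with nonzero constant term. Dividing from the bottom or from the top, we find that each coefficient of the fraction is a nonzero multiple of a complete symmetric polynomial in $1/\xi_1,1/\xi_2$ or in $\xi_1,\xi_2$. This settles $w=1$. For $w=2$ the trinomial is determined up to a factor by its roots $k^2,l^2$, so the ratios of these coefficients lie in $\C(k^2,l^2)$. As $kl\notin\C(k^2,l^2)$, multiplication by $\xi-kl$ causes no cancellation.

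We now show, by induction on $e<c$, that $K_u$ contains all elements of $\cU'$ of weight $e$. The case $e=2$ is clear. Suppose that the claim holds below $e$. Then:
\begin{quote}
$(*)$ every element of $\cU'$ of weight $e$ whose linear part is divisible by $\ve^3$ lies in $K_u$.
\end{quote}
Indeed, by Lemma \ref{L:Gauge} such an element is the $x_1$-derivative of an element of weight $e-1$, plus a polynomial in elements of lower weight. It remains to treat $F_{1,e-1}$ when $e=2+wi$, and here $i\leq m+w-3$.

Take the operator $E$ of Step 1 for $f=u$, and consider the coefficient of $k^{W+2-e}$ in $E(\p+p)\delta u=0$. It is a linear combination, over $K_u(z)$, of polynomials in the $U_{ij}$ of weight at most $e$. The $F_n$ are algebraically independent over $\Frac\cU'\supset K_u$, so we may set them equal to zero.

By induction, all terms then lie in $K_u(z)$, except those which are linear in the generators of weight $e$. These come from $E^0$. Their linear part is the component of degree $e$ in $(k',l')$ of
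\[
 (QP)(p+p')\,(\ve+\ve')^2\,\Phi=Q(p)\,\ve^3\ve'^2Z(\xi)+O(\ve'^3).
\]
The coefficient of $\ve'^2\xi^i$ is nonzero. Together with $(*)$ this gives $F_{1,e-1}\in K_u$, and completes the induction.

Thus $\p_nu=\p_1F_{1n}\in K_u$ for $n\leq c-2$. The only case left is $n=c-1$ in type A. For $c=3$ this index belongs to $S$. For $c\geq4$ we have $\p_2u\in K_u$, so $K_u$ is stable under $\p_2$. By $(*)$ in weight $c$, a suitable combination $F_{1,c-1}-\mathrm{const}\cdot F_{2,c-2}$ lies in $K_u$. Applying $\p_1$, and using $\p_2F_{1,c-2}\in K_u$, we obtain $\p_{c-1}u\in K_u$.
\end{proof}

\subsection{Scalar equations}

For every triple, $F$ satisfies nontrivial polynomial equations in $x_a,x_b,x_c$. The reason is that the number of $S$-derivatives of weight at most $n$ grows like $n^3$, whereas the number of generators of $\cU$ of such weight grows like $n^2$. However, these equations almost never resemble the KP equation.

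\begin{theorem}\label{T:Scalar}
A polynomial relation among the $S$-derivatives of $F$ with a nonzero linear term exists if and only if $S$ is one of
\[
 \{1,2,3\},\ \{1,2,4\},\ \{1,2,5\}\quad\text{in type A},\qquad\{1,3,5\},\ \{1,3,7\}\quad\text{in types B and C}.
\]
In these cases a single equation with linear term $P(\p)F$ generates all relations, and each of its formal solutions extends to the whole hierarchy.
\end{theorem}

The equations for $m=2$ are those of \cite{FN18}, and the one for $\{1,2,4\}$ appears in \cite{OW97}. The main content of the theorem is that the list is complete. Since a multilinear equation for $\tau$ becomes a polynomial relation for $F$ on division by a power of $\tau$, it applies to the equations described in \cite{FN18}.

\begin{proof}
\emph{Necessity.} Take a homogeneous relation with linear term $Q(\p)F$, $Q\neq0$. Its second symbol shows that $Q(p+p')\Phi\in R_S\otimes R_S$. Dividing by $\ve'$, we get
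\begin{equation}\label{Obs}
 Q(p+p')\,\Phi/\ve'\in R_S[k',l'].
\end{equation}

Let $\Sigma$ be the surface $P=0$. We claim that $Q(y+p')$ is not identically zero for any $y\in\Sigma\setminus\{0\}$. Otherwise $y+\Sigma$ would be a component of $\{Q=0\}$, and hence invariant under the weighted scaling. Both $\sum nX_n\p/\p X_n$ and $\sum n(X_n+y_n)\p/\p X_n$ would then be tangent to $\Sigma$, so that $\sum ny_nP_n(p)=0$. The $P_n(p)$ are nonzero and have different weights, so $y=0$, which proves the claim.

Next, expand $\Phi/\ve'$ in powers of $1/k'$ and $1/l'$. By \eqref{Phi} the coefficients lie in $\C[\ve,s]$. Among them are $-\ve$ and, up to a polynomial in $\ve$, $\pm\ve s$. It follows from \eqref{Obs} that a nonzero value of $(p_a,p_b,p_c)$ determines $\ve$ and $\ve s$. This excludes three cases.
\begin{itemize}
\item If $\gcd S>1$, multiply a generic $(k,l)$ by a suitable root of unity.
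\item If $\gcd S=1$ but $\gcd(a,b)>1$, take $(k,l)=(1,-\zeta)$ with $\zeta^a=\zeta^b=1\neq\zeta$, and multiply it by a nontrivial $c$th root of unity.
\item If $S$ is odd in type A, interchange $k$ and $l$.
\end{itemize}
So $S$ is admissible and $\gcd(a,b)=1$.

We now estimate the finite graded module $R_c/R_S$, which has dimension at most one. Let $\fp\subset R_S$ be a homogeneous prime of dimension one, and put $\cO=(R_S)_\fp$ and $\tilde\cO=(R_c)_\fp$. The module $\tilde\cO/\cO$ has a finite filtration whose quotients are $\cO$ modulo primes. The polynomial $Q(p+p')$ is nonzero modulo each of these primes, by the claim above. Multiplication by it is therefore injective on power series, or iterated Laurent series, with coefficients in $\tilde\cO/\cO$. By \eqref{Obs} we conclude:
\begin{quote}
$(**)$ if an expansion of $\Phi/\ve'$ in $k',l'$ or in $1/k',1/l'$ has coefficients in $\tilde\cO$, then they lie in $\cO$.
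\end{quote}

Let $\fq=(p_a,p_b)$ be the prime of the $X_c$-axis. If $\fp\neq\fq$, then $\ve$ is a unit of $\tilde\cO$, so $\tilde\cO\supset\C[\ve,s]$. The expansion at infinity and $(**)$ give $\ve,\ve s\in\cO$. As $\tilde\cO$ is integral over $\cO$, the element $\ve$ is a unit of $\cO$. Hence $s\in\cO$ and $\tilde\cO=\cO$.

Let $\fp=\fq$. Since $\gcd(a,b)=1$, the only component of $\Spec R_c$ over the axis is the line $\ve=0$. So $\tilde\cO$ is the valuation ring of $v$, and it has the same residue field $\C(p_c)$ as $\cO$. The length $g$ of $\tilde\cO/\cO$ is thus the number of positive integers missing from $v(\cO)$.

The Taylor coefficients of $\Phi/\ve'$ at $k'=l'=0$ lie in $\tilde\cO$, and hence in $\cO$. By \eqref{Phi}, the coefficient of $k'^{wj}$ has valuation $m+3-w+j$, for every $j\geq0$. In addition, $v(p_a)$ and $v(p_b)$ are distinct integers between $1$ and $m$. Therefore
\[
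 g\leq m-w .
\]

On the other hand, $R_c/R_S$ is supported on the axis, so its Hilbert series is $g/(ch)+O(1)$. It is also the difference between \eqref{Hilb} and $(1-t^{abm})/\prod_{n\in S}(1-t^n)$. This gives
\[
 2g=c+1+m(abm-a-b-c).
\]
With $c=1+wm$, the bound on $g$ becomes
\[
 m\big[a+b+3-w-(ab-w)m\big]\geq2w+2 .
\]
If $(a,b)\neq(1,1+w)$, then $b\geq1+2w$ and $m\geq3$. The bracket is then at most $a+b+3+2w-3ab\leq0$, which is impossible. If $(a,b)=(1,1+w)$, the inequality reads $m(5-m)\geq2w+2$. Hence $m\leq4$ for $w=1$ and $m\leq3$ for $w=2$, which is the stated list.

\emph{Sufficiency.} For $m=2$ we use Theorem \ref{T:System}, with $r=1$. In the other cases, $P(\p)F$ lies in $\cU'$ and has zero linear part. It is therefore a polynomial in the generators of $\cU'$ of weight at most $bm-2$. We have to show that only $S$-derivatives are needed. Recall that $\C[p_1,p_b]$ is spanned by the $\ve^is^j$ with $j\leq i$.

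For $\{1,2,4\}$ and $\{1,3,7\}$, the relevant linear parts $\ve^is^j$ satisfy $j\leq2\leq i$. So the generators can be chosen to be derivatives in $x_1$ and $x_b$.

For $\{1,2,5\}$ there are two further linear parts, $\ve^2s^4$ and $\ve^2s^3$, for which we take the generators $F_{15}$ and $F_{14}$. The first is an $S$-derivative. As $P$ has weight $8$, the second can occur only in a product with a generator of weight $3$. Such a term would contribute $\ve'^2s'^3$ to $P(p+p')\Phi$. But the polynomial $Z$ in \eqref{Z} has degree $2$, so $F_{14}$ does not occur.

This gives the equation. Modulo its derivatives, every $S$-derivative of $F$ is a polynomial in a family whose linear parts form a basis of $R_S$. By Lemma \ref{L:Coord} that family is part of a free generating set of $\cU$. The last two assertions follow.
\end{proof}

\section{Conclusions}

The absence of a preferred variable in the DL carries over to the closed equations. Any three flows without a common factor give a square system which encodes all the lower flows, and for admissible triples the $\tau$-function alone recovers $u$ and its lower flows generically. The classical scalar equations belong to a list of seven, outside which one needs either several fields or equations without a linear term.

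Some questions are not settled here. The systems of Theorem \ref{T:System} are produced by a finite procedure for each triple, but we have no closed formula for them, nor for the rational expressions in Theorem \ref{T:Rational}. The even reductions of BKP and CKP, such as the Ito and Hirota--Satsuma hierarchies, are not stationary flows and are not covered by Section \ref{S:2D}. It would also be useful to know for which triples a convergent solution has a convergent extension to the lower flows.

\end{document}
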